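\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\begin{center}
{\large A Short Proof of the Cycle Index and RSK Shape Formulas for Shuffles}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Fulman's cycle index for $(\vec\alpha,\vec\beta,\gamma)$ shuffles. The cycle index is the trace of the shuffle acting on colored decks, and this action is triangular because a commutator is dealt like a single card. A separate short argument gives the law of the recording tableau, using only the ordinary Robinson--Schensted correspondence.
\end{abstract}

Keywords: Card shuffling, cycle index, commutator, RSK correspondence.

\section{Introduction}

A Gilbert--Shannon--Reeds shuffle cuts a deck into packets of multinomial sizes and interleaves them uniformly at random \cite{BD}. Diaconis, McGrath and Pitman \cite{DMP} found its cycle structure, and biased cuts were treated in \cite{F1,Sta}. Fulman \cite{F} went on to $(\vec\alpha,\vec\beta,\gamma)$ shuffles, in which some packets are turned over and one is thoroughly mixed before the interleaving. His main result \cite[Theorem 15]{F} is the cycle index
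\begin{equation}\label{main}
\sum_{n\ge0}u^nE_n\Big(\prod_i x_i^{N_i}\Big)
=\prod_{i,j\ge1}\exp\Big(\frac{(u^ix_i)^j}{ij}\sum_{d|i}\mu(d)\,\tilde p_{jd}^{\,i/d}\Big),
\end{equation}
together with its analog for dealing from the bottom of the deck. Here $E_n$ is expectation for $n$ cards, $N_i$ counts $i$-cycles, $\mu$ is the M\"obius function, and the $\tilde p_k$ are the extended power sums of the parameters. A companion result \cite[Theorem 13]{F} says that each recording tableau of shape $\lambda$ has probability $\tilde s_\lambda$, an extended Schur function.

The proof of (\ref{main}) in \cite{F} combines the Gessel--Reutenauer theorem \cite{GR}, Garsia's generating function for Lie characters \cite{Gars}, a signed RSK correspondence \cite{BR,KV}, a limit to handle $\gamma$, and the Cauchy identity. Related formulas of Thibon \cite{T}, Gessel and Zhuang \cite{GZ} and Tripathi \cite{Tr} also start from the Gessel--Reutenauer theorem. There are combinatorial approaches as well. Steinhardt \cite{Ste} extends the necklace bijection of \cite{GR} to reversed packets, with cases depending on parities and repetitions, and Guerder \cite{Gu} inserts cycles into words when no packet is reversed or mixed.

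The purpose of this paper is to prove (\ref{main}) by computing one trace in two bases. In the basis of colored decks the trace is the left side. In a basis of products of commutators the matrix is triangular, and the trace is the right side. The proof uses none of the results just listed. It needs no bijection, tableau or character, and the three kinds of packet differ only in a scalar. It also applies unchanged to a succession of different shuffles.

The algebraic ingredients are classical, and we prove them in full. Lemmas \ref{deal} and \ref{basis} and equation (\ref{witt}) are the primitivity of Lie elements, the Poincar\'e--Birkhoff--Witt theorem for words, and Witt's formula; see \cite{R}. Triangularity on products of Lie elements goes back to Garsia and Reutenauer \cite{GaR}; see also \cite{KLT}. It is used to find the eigenvalues of shuffles in \cite{DPR} and, with reversed packets, in \cite{P}. Closest in spirit is the algebraic proof of the Gessel--Reutenauer theorem by J\"ollenbeck and Reutenauer \cite{JR}, which passes through a plethystic symmetry of the higher Lie characters and a symmetry of Solomon's descent algebra. Our contribution is to read the cycle index directly off the eigenvalues, bypassing that theorem. We have not found this derivation in the literature.

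Section \ref{back} defines the shuffles. Section \ref{comm} shows that they are triangular. Section \ref{cycle} takes the trace and deduces the other cycle indices of \cite{F}. Section \ref{rsk}, which is independent of Sections \ref{comm} and \ref{cycle}, treats the recording tableau.

\section{Background}\label{back}

Fix a finite or countable totally ordered set $I$ of \emph{piles}, with probabilities $q_a\ge0$ summing to $1$. Declare each pile to be \emph{straight}, \emph{reversed} or \emph{mixed}. A \emph{shuffle} with these parameters is performed as follows. Each card independently receives label $a$ with probability $q_a$. The cards are separated into piles by label, keeping their relative order. The reversed piles are turned over, and the mixed piles are permuted uniformly and independently. Finally the piles are stacked in the order of $I$.

Let $w(t)$ be the final position of the card that started in position $t$. This $w$ is the permutation attached to the word of labels in \cite{F}. Equivalently, $w(1),\dots,w(n)$ is the order of the cards after cutting, reversing or mixing the packets, and riffling.

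For $k\ge1$ put
\[
\theta_a(k)=\begin{cases}
q_a^k&\text{if $a$ is straight,}\\
(-1)^{k-1}q_a^k&\text{if $a$ is reversed,}\\
q_a\,\delta_{k,1}&\text{if $a$ is mixed,}
\end{cases}
\qquad\qquad
\tilde p_k=\sum_{a\in I}\theta_a(k).
\]
The $(\vec\alpha,\vec\beta,\gamma)$ shuffle is the case $I=\mathbb Z$. Its positive piles are straight with probabilities $\alpha_i$, its negative piles are reversed with probabilities $\beta_i$, and pile $0$ is mixed with probability $\gamma$. Thus $\tilde p_1=1$ and $\tilde p_k=\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k$ for $k\ge2$, as in \cite{F}. Biased riffle shuffles are those with straight piles only.

\section{Shuffles and commutators}\label{comm}

Color the cards with $N$ colors, so that a deck is a word in $N$ letters. Let $A=\bigoplus_n A_n$ be the real vector space with the words as basis, graded by length and multiplied by concatenation. A shuffle defines a linear map $\Psi$ on $A$, sending a deck to the expected shuffled deck:
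\[
\Psi(v_1\cdots v_n)=E\big(v_{w^{-1}(1)}\cdots v_{w^{-1}(n)}\big).
\]

A \emph{bracket} is a letter, or a commutator $[b,b']=bb'-b'b$ of two brackets. Each bracket $b$ is a linear combination of rearrangements of one word, whose length we denote by $|b|$. Let $F_s$ be the span of all products of at most $s$ brackets, with $F_0=\mathbb R$ and $F_{-1}=0$. Then $F_sF_{s'}\subseteq F_{s+s'}$. Since $bb'=b'b+[b,b']$,
\begin{equation}\label{swap}
\text{reordering a product of $s$ brackets does not change it modulo $F_{s-1}$.}
\end{equation}

Let $\Delta_r:A\to A^{\otimes r}$ be the algebra homomorphism sending each letter $c$ to $c^{(1)}+\dots+c^{(r)}$, where $c^{(a)}$ has $c$ in the $a$th tensor factor and $1$ in the others. It sends a deck to the sum of all ways of separating it into $r$ piles. The first lemma says that brackets are dealt in the same way as cards.

\begin{lemma}\label{deal}
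Let $b_1,\dots,b_s$ be brackets, and let $b_S$ be the product of the $b_t$ with $t\in S$, in increasing order of $t$. Then
\[
\Delta_r(b_1\cdots b_s)=\sum_{f:\{1,\dots,s\}\to\{1,\dots,r\}}b_{f^{-1}(1)}\otimes\dots\otimes b_{f^{-1}(r)}.
\]
\end{lemma}

\begin{proof}
Different tensor factors commute, so $\big[\sum_a b^{(a)},\sum_a b'^{(a)}\big]=\sum_a[b,b']^{(a)}$. By induction $\Delta_r(b)=\sum_ab^{(a)}$ for every bracket $b$. Now multiply out.
\end{proof}

For each $k$ choose a maximal linearly independent set $B_k$ of brackets of length $k$, and totally order $B=\bigcup_kB_k$. A \emph{sorted product} is a product $b_1\cdots b_s$ with $s\ge0$ and $b_1\le\dots\le b_s$ in $B$.

\begin{lemma}\label{basis}
The sorted products form a basis of $A$, and those with at most $s$ factors span $F_s$.
\end{lemma}

\begin{proof}
The spanning of $F_s$ follows from (\ref{swap}) by induction on $s$, and every word lies in some $F_s$.

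Suppose there is a linear relation whose longest products have $r\ge1$ factors. Apply $\Delta_r$ and discard the terms in which some pile is empty. By Lemma \ref{deal}, products of fewer than $r$ factors go to $0$, while $b_1\cdots b_r$ goes to $\sum_{\sigma\in S_r}b_{\sigma(1)}\otimes\dots\otimes b_{\sigma(r)}$. These sums are linearly independent for distinct multisets $\{b_1,\dots,b_r\}$ in $B$, a contradiction.
\end{proof}

\begin{lemma}\label{tri}
For any brackets $b_1,\dots,b_s$,
\[
\Psi(b_1\cdots b_s)\equiv\tilde p_{|b_1|}\cdots\tilde p_{|b_s|}\;b_1\cdots b_s\pmod{F_{s-1}}.
\]
\end{lemma}

\begin{proof}
Let $\phi_a$ be the linear map sending a word of length $k$ to $q_a^k$ times the word itself, its reverse, or the average of its $k!$ rearrangements, according as pile $a$ is straight, reversed or mixed. We claim that
\begin{equation}\label{one}
\phi_a(b_1\cdots b_s)\equiv\theta_a(|b_1|)\cdots\theta_a(|b_s|)\;b_1\cdots b_s\pmod{F_{s-1}}.
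\end{equation}
For a straight pile this is clear. Reversal reverses products, so by induction it sends a bracket $b$ to $(-1)^{|b|-1}b$, and (\ref{one}) follows from (\ref{swap}). Averaging forgets the order of the letters, so it kills any product with a commutator as a factor. If instead every $b_t$ is a letter, (\ref{one}) again follows from (\ref{swap}).

Suppose $I=\{1,\dots,r\}$. By the definition of a shuffle, $\Psi$ applies $\Delta_r$, then applies $\phi_a$ to the $a$th factor, and then concatenates. Lemma \ref{deal}, (\ref{one}) and (\ref{swap}) therefore give, modulo $F_{s-1}$,
\[
\Psi(b_1\cdots b_s)=\sum_f\phi_1(b_{f^{-1}(1)})\cdots\phi_r(b_{f^{-1}(r)})
\equiv\Big(\sum_f\prod_{t=1}^s\theta_{f(t)}(|b_t|)\Big)\,b_1\cdots b_s.
\]
The sum in parentheses factors as $\prod_t\tilde p_{|b_t|}$.

If $I$ is infinite, the same computation applies to the part of the expectation in which all labels lie in a finite set $J$, with $\sum_{a\in J}\theta_a(k)$ in place of $\tilde p_k$. Let $J$ increase to $I$. The congruence passes to the limit because each $A_n$ is finite dimensional.
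\end{proof}

\section{Cycle index of shuffles}\label{cycle}

We can now prove the main result.

\begin{theorem}\label{thm:cycle}
Formula (\ref{main}) holds for every shuffle, and in particular for every $(\vec\alpha,\vec\beta,\gamma)$ shuffle. It also holds for any finite succession of independent shuffles, with $\tilde p_k$ replaced by the product of their values of $\tilde p_k$.
\end{theorem}

\begin{proof}
Give each color $c$ a real weight $z_c$, and let $z^v$ be the product of the weights of the letters of a word or bracket $v$. Let $D$ be the linear map multiplying each word $v$ by $z^v$. Set $x_i=\sum_cz_c^i$ and
\[
Z=\sum_{n\ge0}u^n\,\mathrm{tr}\big(\Psi D\,|\,A_n\big).
\]

First use the basis of words. A colored deck is unchanged by $w$ exactly when each cycle of $w$ has a single color. Hence
\[
\mathrm{tr}\big(\Psi D\,|\,A_n\big)=\sum_{|v|=n}z^v\,\Prob(w\text{ leaves $v$ unchanged})=E_n\Big(\prod_ix_i^{N_i}\Big),
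\]
so $Z$ is the left side of (\ref{main}).

Next use the basis of sorted products. By Lemmas \ref{basis} and \ref{tri}, $\Psi D$ is triangular, with diagonal entry $\prod_t\tilde p_{|b_t|}z^{b_t}$ at $b_1\cdots b_s$. Hence
\[
Z=\prod_{b\in B}\frac1{1-\tilde p_{|b|}z^bu^{|b|}}.
\]
Write $L_k(z)=\sum_{b\in B_k}z^b$ and $z^m=(z_1^m,\dots,z_N^m)$. Then
\begin{equation}\label{log}
\log Z=\sum_{k,m\ge1}\frac{u^{km}\,\tilde p_k^{\,m}}{m}\,L_k(z^m).
\end{equation}

The polynomials $L_k$ do not depend on the shuffle. To find them, take a single straight pile. Then $w$ is the identity, every $\tilde p_k$ is $1$, and $Z=1/(1-ux_1)$. So (\ref{log}) gives $x_1^n=\sum_{k|n}kL_k(z^{n/k})$ for all $n$ and $z$. Using this with $z^d$ and $n/d$ in place of $z$ and $n$, we get
\begin{equation}\label{witt}
\sum_{d|n}\mu(d)\,x_d^{n/d}=\sum_{k|n}kL_k(z^{n/k})\sum_{d|(n/k)}\mu(d)=nL_n(z).
\end{equation}
Thus $L_k(z^m)=\frac1k\sum_{jd=k}\mu(d)x_{md}^j$, and (\ref{log}) becomes
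\[
\log Z=\sum_{j,d,m\ge1}\frac{\mu(d)}{jdm}\,u^{jdm}\,x_{md}^{\,j}\,\tilde p_{jd}^{\,m}.
\]
With $i=md$, this is the logarithm of the right side of (\ref{main}).

The coefficient of $u^n$ on each side of (\ref{main}) is a polynomial in $x_1,\dots,x_n$. For $N=n$ these power sums are algebraically independent, their Jacobian being a nonzero multiple of the Vandermonde determinant. So (\ref{main}) holds with the $x_i$ as indeterminates.

Finally, for a succession of independent shuffles, $\Psi$ is the product of the individual maps. These are triangular in the same basis, so their diagonal entries multiply and the proof goes through unchanged.
\end{proof}

Straight piles alone give Theorem 4 of \cite{F}. The next corollary is the second part of Theorem 15 of \cite{F}, and contains Theorem 5 there.

\begin{cor}\label{bottom}
If a shuffle is followed by reversing the order of the cards, the cycle index is
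\[
\prod_{i,j\ge1}\exp\Big(\frac{((-u)^ix_i)^j}{ij}\sum_{d|i}\mu(d)\,(-\tilde p_{jd})^{i/d}\Big).
\]
For an $(\vec\alpha,\vec\beta,\gamma)$ shuffle this equals the cycle index of a $(\vec\beta,\vec\alpha,\gamma)$ shuffle.
\end{cor}

\begin{proof}
Reversing the deck is the shuffle with a single reversed pile. By Theorem \ref{thm:cycle} it multiplies $\tilde p_k$ by $(-1)^{k-1}$, which gives the display. Interchanging $\vec\alpha$ and $\vec\beta$ has the same effect on $\tilde p_k$. (Reversing before the shuffle instead gives a conjugate permutation.)
\end{proof}

{\bf Example 1} The unsigned type $C$ shuffle with parameters $y_1,\dots,y_r$ has piles $1<-1<\dots<r<-r$. Pile $l$ is straight, pile $-l$ is reversed, and each has probability $y_l/2$. Put $p_k(y)=\sum_ly_l^k$. Then $\tilde p_k$ is $2^{1-k}p_k(y)$ for odd $k$ and $0$ for even $k$. The cycle index is therefore
\[
\prod_{i\ge1}\prod_{j\text{ odd}}\exp\Big(\frac{(u^ix_i/2^i)^j}{ij}\sum_{d|i,\ d\text{ odd}}\mu(d)\,(2p_{jd}(y))^{i/d}\Big),
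\]
and by Corollary \ref{bottom} reversal does not change it. This is Theorem 9 of \cite{F}.

\medskip
{\bf Example 2} For $t>0$, take a straight pile of probability $t/(1+t)$ followed by a reversed pile of probability $1/(1+t)$. Then $w^{-1}$ increases and then decreases; that is, it is unimodal. A unimodal $\sigma\in S_n$ with its maximum in position $m=\max(\sigma)$ arises from exactly two labelings, since card $n$ can lie in either pile. So its probability is $(t^m+t^{m-1})/(1+t)^n$. Also $\tilde p_k=(t^k-(-1)^k)/(1+t)^k$. Replacing $u$ by $(1+t)u$ in (\ref{main}) gives
\begin{multline*}
1+(1+t)\sum_{n\ge1}u^n\sum_{\sigma\in S_n\text{ unimodal}}t^{\max(\sigma)-1}\prod_ix_i^{N_i(\sigma)}\\
=\prod_{i,j\ge1}\exp\Big(\frac{(u^ix_i)^j}{ij}\sum_{d|i}\mu(d)\,\big(t^{jd}-(-1)^{jd}\big)^{i/d}\Big).
\end{multline*}
The coefficients are polynomials in $t$, so this holds for all $t$. It is Thibon's formula \cite{T}, in the form of Theorem 10 of \cite{F}.

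\section{Extended Schur functions}\label{rsk}

Define $\tilde h_k$ by
\[
\sum_{k\ge0}\tilde h_ku^k=\prod_{a\text{ straight}}\frac1{1-q_au}\ \prod_{a\text{ reversed}}(1+q_au)\prod_{a\text{ mixed}}e^{q_au},
\]
with $\tilde h_k=0$ for $k<0$, and put $\tilde s_\lambda=\det(\tilde h_{\lambda_i-i+j})$. For an $(\vec\alpha,\vec\beta,\gamma)$ shuffle these are the extended Schur functions $\tilde s_\lambda(\vec\alpha,\vec\beta,\gamma)$.

We use two standard facts from Chapter 7 of \cite{EC2}. Write $\Des(w)$ for the set of $i$ with $w(i)>w(i+1)$. For a standard tableau $T$, write $\Des(T)$ for the set of $i$ such that $i+1$ lies in a lower row than $i$.
\begin{enumerate}
\item The Robinson--Schensted map $w\mapsto(P(w),Q(w))$ is a bijection from $S_n$ to pairs of standard tableaux with $n$ boxes and equal shape. It satisfies $\Des(Q(w))=\Des(w)$ and $\Des(P(w))=\Des(w^{-1})$.
\item Let $K_{\lambda\nu}$ count the semistandard tableaux of shape $\lambda$ and content $\nu$. The matrix $(K_{\lambda\nu})_{\lambda,\nu\vdash n}$ is invertible, and $\prod_ih_{\nu_i}=\sum_\lambda K_{\lambda\nu}\det(h_{\lambda_i-i+j})$ identically in the complete symmetric functions $h_k$.
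\end{enumerate}

The following argument is an elementary form of the quasisymmetric viewpoint of Stanley \cite{Sta} and of Gnedin and Olshanski \cite{GO}. M\'eliot \cite{Me} gives a related algebraic treatment of these shuffles.

\begin{lemma}\label{des}
Let $w$ be a shuffle of $n$ cards.
\begin{enumerate}
\item $\Prob(w=\sigma)$ depends only on $\Des(\sigma^{-1})$.
\item If $\{1,\dots,n\}$ is cut into consecutive blocks of sizes $\nu_1,\nu_2,\dots$, then $w$ increases on every block with probability $\prod_i\tilde h_{\nu_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark card $t$ with its label $a_t$ and an independent uniform number $\xi_t\in[0,1]$, and mix piles by sorting on $\xi$. The marks of the cards are independent and identically distributed. Whether $w(s)<w(t)$ is decided by the marks of $s$ and $t$ and by whether $s<t$.

Let $\tau=\sigma^{-1}$. Then $w=\sigma$ if and only if $w(\tau(i))<w(\tau(i+1))$ for all $i$. This condition involves only $\Des(\tau)$ and the sequence of marks of $\tau(1),\dots,\tau(n)$, whose law does not depend on $\tau$. This proves part 1.

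In part 2 the blocks have disjoint sets of marks, so their events are independent. On a block of $k$ cards, $w$ increases exactly when the labels weakly increase, no reversed label repeats, and $\xi$ increases along each run of a mixed label. A weakly increasing sequence of labels is determined by its multiplicities $m_a$. It has probability $\prod_aq_a^{m_a}$, and each mixed label contributes a further factor $1/m_a!$. Summing over the allowed multiplicities with $\sum_am_a=k$ gives $\tilde h_k$.
\end{proof}

\begin{theorem}\label{thm:rsk}
Let $w$ be a shuffle of $n$ cards and $T$ a standard tableau of shape $\lambda\vdash n$. Then $\Prob(Q(w)=T)=\tilde s_\lambda$. Consequently $w$ has RSK shape $\lambda$ with probability $f_\lambda\tilde s_\lambda$, where $f_\lambda$ is the number of standard tableaux of shape $\lambda$.
\end{theorem}

\begin{proof}
By fact 1 and part 1 of Lemma \ref{des}, the probability of a pair $(P,Q)$ depends only on $P$. Summing over $P$ shows that $\Prob(Q(w)=T)$ depends only on $\lambda$. Call it $g_\lambda$.

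Let $\nu\vdash n$. The permutation $w$ increases on the blocks of $\nu$ exactly when $\Des(Q(w))\subseteq\{\nu_1,\nu_1+\nu_2,\dots\}$. There are $K_{\lambda\nu}$ standard tableaux of shape $\lambda$ with this property, as one sees by replacing the entries of the $i$th block by $i$. So part 2 of Lemma \ref{des} gives
\[
\sum_\lambda K_{\lambda\nu}\,g_\lambda=\prod_i\tilde h_{\nu_i}\qquad\text{for all }\nu\vdash n.
\]
By fact 2, the unique solution of this system is $g_\lambda=\tilde s_\lambda$.
\end{proof}

Theorem \ref{thm:rsk} contains Theorems 3, 8 and 13 of \cite{F}. For the type $C$ shuffle of Example 1, $\tilde s_\lambda$ is the quantity written $2^{-n}S_\lambda(y)$ there.

We remark that the order of the piles does not enter $\tilde p_k$ or $\tilde h_k$. This accounts for the agreement between type $C$ shuffles and $(\vec\alpha,\vec\alpha,0)$ shuffles noted in \cite[Section 7, Example 3]{F}. When no pile is mixed, bijective explanations are given in \cite{Ste} for the cycle type and in \cite{RS} for the RSK shape.

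\end{document}
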